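\documentclass[prd,amsmath,amssymb]{revtex4}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CoinX}[1]{C_0^\infty(#1)}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The sign of the Casimir energy density for walls of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sign of the renormalised ground-state energy density of a minimally coupled scalar field confined by static walls of arbitrary shape, in flat spacetime of dimension four or more. For any mass, the energy density is strictly negative at every point if the walls are of Dirichlet type, and strictly positive at every point if they are of Neumann type. No symmetry, smoothness or compactness is required. In the Dirichlet case we also prove that the null energy condition fails at every point, and that the massless energy density is fixed, up to universal constants, by the electrostatic capacity of the walls. Sharp comparisons with balls and convex cavities are obtained, and the results are checked against solvable geometries.
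\end{abstract}

\maketitle

\section{Introduction}

The vacuum of a quantum field confined by reflecting walls is the standard example of a violation of the classical energy conditions, and its energy density has been evaluated for a long list of shapes. Each entry in the list has needed a calculation of its own, and even the sign of the answer has usually emerged only at the end. The lack of a general rule for this sign has been stressed by Ford, as is recorded in~\cite{FP}. Our purpose is to supply such a rule for the minimally coupled scalar field with Dirichlet or Neumann walls. We will find that the sign is decided by the boundary condition alone.

Let the field occupy an open set $\Omega\subset\RR^n$, $n\ge 3$, and call $K=\RR^n\setminus\Omega$ the {\em wall}. Any closed set is allowed, so $K$ may consist of solid bodies, thin screens or fractals, and it need not be bounded. We exclude only those walls, such as isolated points, which the field cannot detect at all. Write $\rho(x)$ for the renormalised ground-state energy density at $x\in\Omega$, and $d$ for the distance from $x$ to $K$. In four spacetime dimensions our conclusions include the following.

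{\noindent\em Result 1:} For any mass $m\ge0$ and every $x\in\Omega$,
\begin{equation}
\rho(x)<0\quad\text{(Dirichlet)}\,,\qquad \rho(x)>0\quad\text{(Neumann)}\,.
\end{equation}

{\noindent\em Result 2:} For a Dirichlet wall, any mass and every $x\in\Omega$, the average of $\langle T_{ab}\rangle k^ak^b$ over the null vectors $k=(1,{\bf e})$, $|{\bf e}|=1$, is strictly negative. The null energy condition is therefore violated everywhere.

{\noindent\em Result 3:} For a Dirichlet wall and $m=0$, the ratio of $-\rho(x)$ to
\begin{equation}
\int_0^\infty \capa\{y\in K:|y-x|\le R\}\,\frac{dR}{R^6}
\end{equation}
lies between two positive universal constants, where $\capa$ denotes capacity. If $\Omega$ is convex, then
\begin{equation}
-\frac{c_B}{d^4}\le\rho(x)\le-\frac{1}{16\pi^2d^4}\,,\qquad c_B\approx 0.049\,.
\label{eq:sandwich}
\end{equation}
Both constants in Eq.~\eqref{eq:sandwich} are optimal, and the lower bound holds without convexity.

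Earlier work on these questions falls into three groups. First, there are calculations for particular shapes, such as plates and wedges~\cite{DC,FermiP}, spheres~\cite{Sah,SO1,SO2} and a plate with a hole~\cite{GO}. The expansion of Deutsch and Candelas~\cite{DC} applies to any smooth wall, but gives the sign only asymptotically close to it. Worldline methods~\cite{SHG} can treat other geometries numerically, one at a time. (The simplest worldline integrand does have a definite sign, but it represents the energy density for curvature coupling $\xi=1/4$~\cite{FG}, which contains no squared gradient.)

Second, there is the sign theorem of Kenneth and Klich~\cite{KK} and Bachas~\cite{Bac}, according to which mirror-image bodies attract. This concerns forces, and attraction does not entail negative energy density~\cite{SF}.

Third, there are general inequalities obtained from locality. Fewster and Pfenning~\cite{FP} used quantum energy inequalities to bound the energy density of a stationary state from below, in terms of the size of a surrounding flat region. Fewster, Olum and Pfenning~\cite{FOP} proved the averaged null energy condition along complete geodesics which keep away from the walls. These lower bounds leave the sign of $\rho$ open. As far as we are aware, it has not previously been determined for walls of general shape with either boundary condition.

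The difficulty is that $\rho$ is a difference of competing terms. A Dirichlet wall lowers $\langle|\nabla\Phi|^2\rangle$ but raises $\langle\dot\Phi^2\rangle$, while a Neumann wall does the reverse. At imaginary frequency, these two terms measure the response of the wall to dipoles and to a monopole placed at $x$. Both responses obey variational principles, and we compare them by converting trial functions for one into trial functions for the other. The conversion involves only the free Green function, which is why the shape of the wall drops out.

Section~\ref{sec:setup} sets up the two responses. Results~1 and~2 are proved in Sec.~\ref{sec:sign}, and the estimates behind Result~3 in Sec.~\ref{sec:size}. In Sec.~\ref{sec:examples} we evaluate the constants in Eq.~\eqref{eq:sandwich}, compare with known values and examine the hypotheses. A summary follows, and two appendices contain the technical facts used along the way.

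\section{Energy density and response functions}\label{sec:setup}

\subsection{Preliminaries}

All functions will be real. Let $-\Delta_\Omega$ be the self-adjoint operator defined by the form $\int_\Omega|\nabla\phi|^2$ on $H^1_0(\Omega)$ (Dirichlet) or on $H^1(\Omega)$ (Neumann), and put $L=-\Delta_\Omega+m^2$. The ground state has equal-time correlations
\begin{equation}
\langle\Phi(f)\Phi(f')\rangle=\tfrac12\ip{f}{L^{-1/2}f'}\,,\qquad
\langle\dot\Phi(f)\dot\Phi(f')\rangle=\tfrac12\ip{f}{L^{1/2}f'}\,.
\end{equation}
For $m=0$ we need only derivatives of $\Phi$. Their correlations are finite even if there is a zero mode, because $|\ip{\partial_if}{\phi}|\le\|f\|\,\|\nabla\phi\|$ for $f\in\CoinX{\Omega}$.

The double cone over a ball in $\Omega$ is a portion of Minkowski space. In accordance with locality~\cite{Kay,FP}, we renormalise by subtracting the Minkowski vacuum correlations there and then bringing the points together. With this understood,
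\begin{equation}
\rho=\tfrac12\left(\langle\dot\Phi^2\rangle+\langle|\nabla\Phi|^2\rangle+m^2\langle\Phi^2\rangle\right),\qquad
N=\langle\dot\Phi^2\rangle+\tfrac1n\langle|\nabla\Phi|^2\rangle\,,
\end{equation}
where $N$ is the average of $\langle T_{ab}\rangle k^ak^b=\langle(\dot\Phi+{\bf e}\cdot\nabla\Phi)^2\rangle$ over unit vectors ${\bf e}$.

Fix $x\in\Omega$. We write $r=|y-x|$, $\hat r=(y-x)/r$ and $K_R=\{y\in K:r\le R\}$. The capacity of a compact set is the infimum of $\int|\nabla\theta|^2$ over $\theta\in H^1(\RR^n)$ with $\theta\ge1$ near that set. A Dirichlet wall will be called {\em nontrivial} if $\capa K_R>0$ for some $R$. A Neumann wall is nontrivial if $K$ has positive measure, or if some element of $H^1(\Omega)$ does not belong to $H^1(\RR^n)$. Any wall containing a piece of smooth hypersurface is nontrivial in both senses. For a trivial wall, $\Delta_\Omega$ is the free Laplacian and $\rho$ vanishes.

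\subsection{Monopole and dipole responses}

For $\kappa>0$, let $G^\Omega_\kappa=(-\Delta_\Omega+\kappa^2)^{-1}$, and let $G_\kappa(r)=\kappa^{n-2}g(\kappa r)$ be the free Green function. Primes on $G_\kappa$ denote radial derivatives. The properties of $g$ that we use are listed in Lemma~\ref{lem:g}. Define $S_\kappa(y,y')=G^\Omega_\kappa(y,y')-G_\kappa(|y-y'|)$ and
\begin{equation}
M_\kappa=S_\kappa(x,x)\,,\qquad
D_\kappa=\sum_{i=1}^n\partial_{y_i}\partial_{y'_i}S_\kappa(y,y')\big|_{y=y'=x}\,.
\end{equation}
These are the monopole and dipole responses. A superscript will indicate the domain where necessary.

By the spectral theorem, $L^{-1/2}=\frac2\pi\int_0^\infty(L+s^2)^{-1}ds$ and $L^{1/2}=\frac2\pi\int_0^\infty[1-s^2(L+s^2)^{-1}]\,ds$ as quadratic forms. Subtracting the free expressions gives
\begin{eqnarray}
\rho(x)&=&\frac1{2\pi}\int_0^\infty\left[(D_\kappa-\kappa^2M_\kappa)+2m^2M_\kappa\right]ds\,,\label{eq:rho}\\
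N(x)&=&\frac1{n\pi}\int_0^\infty\left[D_\kappa-ns^2M_\kappa\right]ds\,,\label{eq:N}
\end{eqnarray}
where $\kappa=\sqrt{s^2+m^2}$. Representations of this kind are standard; see~\cite{FS} for smooth compact Dirichlet obstacles. Appendix~\ref{app:reg} justifies the coincidence limits for general walls.

\subsection{Variational formulae}

Set $e(\phi,\psi)=\nabla\phi\cdot\nabla\psi+\kappa^2\phi\psi$ and $E_A(\phi,\psi)=\int_Ae(\phi,\psi)$. We omit $A$ when it is $\RR^n$, and write a repeated argument only once. The free fields of a monopole and of dipoles at $x$ are
\begin{equation}
u_0=G_\kappa(r)\,,\qquad u_i=\partial_iu_0\quad(1\le i\le n)\,.
\end{equation}
Choose a smooth $\chi$ which is supported in a small ball about $x$ and equals $1$ near $x$. If $u$ is one of the fields above, put
\begin{equation}
\tilde u=(1-\chi)u\,,\qquad k=-2\nabla\chi\cdot\nabla u-u\Delta\chi=-(-\Delta+\kappa^2)\tilde u\,.
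\end{equation}
As $uk=-\dv(u^2\nabla\chi)$, we have $\ip{\chi u}{k}=-\ip{\tilde u}{k}=E(\tilde u)$. Equation~\eqref{eq:parametrix} then shows that
\begin{equation}
M_\kappa=\Rc[u_0]\,,\qquad D_\kappa=\sum_{i=1}^n\Rc[u_i]\,,\qquad
\Rc[u]:=\ip{k}{G^\Omega_\kappa k}-E(\tilde u)\,.
\label{eq:resp}
\end{equation}
Recall that $\ip{k}{G^\Omega_\kappa k}$ is the supremum of $2\ip{k}{\psi}-E_\Omega(\psi)$ over the form domain.

In the Dirichlet case $\ip{k}{\psi}=-E(\tilde u,\psi)$, so
\begin{equation}
-\Rc[u]=\inf_{\psi\in\CoinX{\Omega}}E(\tilde u+\psi)=\min_{\psi\in H^1_0(\Omega)}E(\tilde u+\psi)\,.
\label{eq:varD}
\end{equation}
Thus $M_\kappa,D_\kappa\le0$, and there are two further consequences. If $\Omega$ is exhausted by increasing smooth bounded open sets $U$, with $\overline U\subset\Omega$, then $|M^U_\kappa|$ and $|D^U_\kappa|$ decrease to $|M^\Omega_\kappa|$ and $|D^\Omega_\kappa|$. Moreover,
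\begin{equation}
|M_\kappa|\ge G_\kappa(R)^2\capa K_R\,,\qquad |D_\kappa|\ge G'_\kappa(R)^2\capa K_R\,.
\label{eq:caplower}
\end{equation}
Indeed, for $\psi_i\in\CoinX{\Omega}$ the vector field $w=(\tilde u_i+\psi_i)_{i=1}^n$ has length $|G'_\kappa(r)|$ near $K$. Since $|G'_\kappa|$ decreases and $|\nabla|w||\le|\nabla w|$, the second bound follows from the definition of capacity. The first is obtained in the same way.

In the Neumann case we substitute $\psi=\phi-\tilde u$ in the supremum, and find
\begin{equation}
\Rc[u]=E_K(u)+\max_{\phi\in H^1(\Omega)}\left[2\ell_u(\phi)-E_\Omega(\phi)\right],
\label{eq:varN}
\end{equation}
where $\ell_u(\phi)=\ip{k}{\phi}+E_\Omega(\tilde u,\phi)$. Hence $M_\kappa,D_\kappa\ge0$. The functional $\ell_u$ annihilates functions of compact support in $\Omega$. Fixing $\eta$ which vanishes near $\supp\chi$ and has $1-\eta\in\CoinX{\Omega}$, we may therefore write
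\begin{equation}
\ell_u(\phi)=E_\Omega(u,\eta\phi)\,.
\label{eq:ell}
\end{equation}

\subsection{Radial multipliers}

We will turn a scalar trial function $\phi$ into $n$ trial functions $b_i\phi$ by means of a vector field $b=\beta(\kappa r)\hat r$. The following condition ensures that this costs no energy.

\begin{Lem}\label{lem:mult}
Suppose $\beta\in C^1(0,\infty)$, and let $Z=1-\beta^2$ and $W=(n-1)\beta^2/t^2$, where $t$ is the argument of $\beta$. If
\begin{equation}
|\beta'|\le Z-W\,,
\label{eq:adm}
\end{equation}
then $b$ is bounded and Lipschitz, and $\sum_ie(b_i\phi)\le e(\phi)$ pointwise. The inequality is strict wherever $0<W<Z$ and $\phi\ne0$.
\end{Lem}
{\em Proof:} The hypothesis gives $|\beta|\le t$ and $Z>0$, and bounds $|\nabla b|^2=\kappa^2(\beta'^2+W)$. Completing the square,
\begin{eqnarray}
e(\phi)-\sum_ie(b_i\phi)&=&Z|\nabla\phi|^2-2\kappa\beta\beta'\phi\,\partial_r\phi+\kappa^2(Z-W-\beta'^2)\phi^2\nonumber\\
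&\ge&\kappa^2\phi^2\left(Z-W-\beta'^2/Z\right).
\end{eqnarray}
Finally, $\beta'^2\le(Z-W)^2\le Z(Z-W)$, and the last step is strict if $0<W<Z$. $\square$

\section{The sign: General walls}\label{sec:sign}

By Eq.~\eqref{eq:rho}, the sign of $\rho$ will follow once we know that $|D_\kappa|\ge\kappa^2|M_\kappa|$. The two boundary conditions call for different arguments.

\subsection{Dirichlet walls}\label{sec:dir}

Let $U$ be a smooth bounded open set containing $x$. Only the component of $x$ affects the responses, so we take $U$ to be connected. Let $P(y,z)=-\partial_{\nu(z)}G^U_\kappa(y,z)$ be its Poisson kernel, where $\nu$ is the outward normal. Then $d\mu_\kappa=P(x,z)\,dS(z)$ is a positive measure on $\partial U$ of mass at most $1$.

With a later application in mind, we compare $U$ with any open $\Omega'\supset\overline U$, whose Dirichlet Green function we denote by $\Gamma$. The difference $H=\Gamma-G^U_\kappa$ satisfies
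\begin{equation}
H(y,y')=\int_{\partial U}P(y,z)\Gamma(z,y')\,dS(z)\qquad(y,y'\in U)\,.
\label{eq:H}
\end{equation}
Single layer potentials are continuous, so on letting $y'\to z'\in\partial U$ we obtain
\begin{equation}
\int_{\partial U}P(y,z)\Gamma(z,z')\,dS(z)=\Gamma(y,z')\,.
\label{eq:sweep}
\end{equation}
It follows that $H(y,y')=[P(y,\cdot),P(y',\cdot)]$, where
$[\sigma,\sigma']=\iint\sigma(z)\Gamma(z,z')\sigma'(z')\,dS\,dS'$ is a positive semidefinite form. For any continuous densities $\sigma_i$ on $\partial U$, we therefore have
\begin{equation}
D^{\Omega'}_\kappa-D^U_\kappa=\sum_i[\partial_{x_i}P,\partial_{x_i}P]\ge\sum_i\left(2[\partial_{x_i}P,\sigma_i]-[\sigma_i,\sigma_i]\right).
\end{equation}
Take $\sigma_i=a_iP(x,\cdot)$, with $a(z)=\nabla_x\log\Gamma(x,z)$. Differentiating Eq.~\eqref{eq:sweep} gives $\sum_i[\partial_{x_i}P,\sigma_i]=\int|a|^2\Gamma(x,\cdot)\,d\mu_\kappa$. The same integral is an upper bound for $\sum_i[\sigma_i,\sigma_i]$. This is Schur's test: use $\Gamma\ge0$ and $2a(z)\cdot a(z')\le|a(z)|^2+|a(z')|^2$, followed by Eq.~\eqref{eq:sweep}. Together with Eq.~\eqref{eq:H}, this yields
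\begin{equation}
M^{\Omega'}_\kappa-M^U_\kappa=\int\Gamma(x,z)\,d\mu_\kappa(z)\,,\qquad
D^{\Omega'}_\kappa-D^U_\kappa\ge\int\frac{|\nabla_x\Gamma(x,z)|^2}{\Gamma(x,z)}\,d\mu_\kappa(z)\,.
\label{eq:compare}
\end{equation}

For the present we choose $\Omega'=\RR^n$, so that
\begin{equation}
|M^U_\kappa|=\int G_\kappa\,d\mu_\kappa\,,\qquad
|D^U_\kappa|\ge\int\frac{(G'_\kappa)^2}{G_\kappa}\,d\mu_\kappa\,.
\label{eq:free}
\end{equation}
Now $|G'_\kappa|\ge\kappa G_\kappa$ by Lemma~\ref{lem:g}(a). Exhausting an arbitrary $\Omega$ by sets $U$, we deduce
\begin{equation}
|D_\kappa|\ge\kappa^2|M_\kappa|\,,\qquad |M_\kappa|\le G_\kappa(d)\,.
\label{eq:DM}
\end{equation}
The integrand of Eq.~\eqref{eq:rho} is therefore nonpositive. Suppose the wall is nontrivial. If $m>0$, the term $2m^2M_\kappa$ is strictly negative by Eq.~\eqref{eq:caplower}. If $m=0$, that equation keeps $|D_\kappa|$ away from zero as $\kappa\to0$, whereas $\kappa^2|M_\kappa|\to0$. We have established the first half of our main result.

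\begin{Thm}\label{thm:D}
Let $n\ge3$ and $m\ge0$, and let $\Omega\subset\RR^n$ be any open set with a nontrivial Dirichlet wall. Then $\rho(x)<0$ for every $x\in\Omega$.
\end{Thm}

\subsection{Neumann walls}\label{sec:neu}

A Neumann wall responds to the normal derivative of the incident field. We accordingly look for a combination of the dipole gradients which reproduces the monopole gradient at every point, whatever the normal direction may be. Since $\sum_i\hat r_i\nabla u_i=G''_\kappa\hat r$, the choice
\begin{equation}
\beta=-g'/g''
\end{equation}
gives $\sum_ib_i\nabla u_i=-\kappa\nabla u_0$. Away from $x$, the divergence of this identity reads $\sum_ie(u_i,b_i)=-\kappa^3u_0$. Combining the two, $\sum_ie(u_i,b_i\phi)=-\kappa\,e(u_0,\phi)$ for any $\phi$, and so Eq.~\eqref{eq:ell} implies
\begin{equation}
\sum_i\ell_{u_i}(b_i\phi)=-\kappa\,\ell_{u_0}(\phi)\,.
\label{eq:match}
\end{equation}

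We must check that Lemma~\ref{lem:mult} applies. The function $\beta$ is positive, and the equation $g''+(n-1)g'/t=g$ gives
\begin{equation}
t/\beta=n-1+t\,g/|g'|\,.
\end{equation}
The right-hand side increases with $t$, by Lemma~\ref{lem:g}(a), and hence $\beta'\le\beta/t$. Differentiating the equation for $g$ once more and using $\beta'=-1+g'g'''/(g'')^2$, we find
\begin{equation}
Z-W=(n-1)\beta/t-\beta'\,.
\end{equation}
This exceeds $-\beta'$. As $n\ge3$, it is also at least $\beta/t$, which is positive and no less than $\beta'$. Thus Eq.~\eqref{eq:adm} holds, with $0<W<Z$ everywhere.

Let $\phi_0$ be the maximiser in Eq.~\eqref{eq:varN} for $u_0$, and use $-\kappa b_i\phi_0$ as the trial function for $u_i$. By Eq.~\eqref{eq:match}, the linear terms cancel in $D_\kappa-\kappa^2M_\kappa$. Since $\sum_ie(u_i)-\kappa^2e(u_0)=|\nabla^2u_0|^2-\kappa^4u_0^2$, where $\nabla^2$ denotes the Hessian, we are left with
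\begin{equation}
D_\kappa-\kappa^2M_\kappa\ge\int_K\left(|\nabla^2u_0|^2-\kappa^4u_0^2\right)
+\kappa^2\Big(E_\Omega(\phi_0)-\sum_iE_\Omega(b_i\phi_0)\Big)\,.
\label{eq:neumann}
\end{equation}
The integrand over $K$ is strictly positive because $G''_\kappa>\kappa^2G_\kappa$, and the last term is nonnegative by Lemma~\ref{lem:mult}.

It remains to exclude equality. Suppose $D_\kappa=\kappa^2M_\kappa$ for some $\kappa$. Then $K$ has measure zero and $\phi_0=0$. Consequently $M_\kappa=D_\kappa=0$, and every $\ell_{u_i}$ vanishes by Eq.~\eqref{eq:varN}. The Hessian of $u_0$ has the nonzero eigenvalues $G''_\kappa$ and $G'_\kappa/r$. Any smooth vector field $Y$ of compact support in $\RR^n\setminus\{x\}$ can thus be written as $\sum_if_i\nabla u_i$, with $f_i\in\CoinX{\RR^n\setminus\{x\}}$. For each $\phi\in H^1(\Omega)$ we then have
\begin{equation}
0=\sum_i\ell_{u_i}(f_i\phi)=\int_\Omega\left[Y\cdot\nabla(\eta\phi)+\eta\phi\dv Y\right].
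\end{equation}
As $\eta\phi$ vanishes near $x$, this says that $\eta\phi\in H^1(\RR^n)$. The same is true of $(1-\eta)\phi$, so the wall is trivial. For a nontrivial wall, then, the integrand of Eq.~\eqref{eq:rho} is strictly positive, and we arrive at the second half of the result.

\begin{Thm}\label{thm:N}
Let $n\ge3$ and $m\ge0$, and let $\Omega\subset\RR^n$ be any open set with a nontrivial Neumann wall. Then $\rho(x)>0$ for every $x\in\Omega$.
\end{Thm}

\subsection{Null energy}\label{sec:null}

We return to Dirichlet walls. To fix the sign of $N$ in Eq.~\eqref{eq:N}, we need to improve Eq.~\eqref{eq:DM} by a factor of $n$. This is impossible at a single frequency, since $|D_\kappa|/(\kappa^2|M_\kappa|)\to1$ as $\kappa\to\infty$ even for a plane. The factor is gained by relating different frequencies.

\begin{Lem}\label{lem:growth}
With $U$ and $\mu_\kappa$ as in Sec.~\ref{sec:dir}, and $\lambda>\kappa$,
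\begin{equation}
|M^U_\lambda|\le\frac\lambda\kappa\int\frac{G_\lambda^2}{G_\kappa}\,d\mu_\kappa\,.
\end{equation}
\end{Lem}
{\em Proof:} Write $p=\lambda/\kappa$, $G=G_\kappa(r)$ and $f=G_\lambda^2/G^2$. Let $h$ and $h_f$ be the solutions of $(-\Delta+\kappa^2)v=0$ in $U$ with boundary values $G$ and $fG$, and set $c=h/G$, $c_f=h_f/G$. On $\overline U\setminus\{x\}$ both ratios are smooth and positive and solve $\dv(G^2\nabla v)=0$. They vanish like $r^{n-2}$ at $x$, with gradients $O(r^{n-3})$. On $\partial U$ we have $c=1$ and $c_f=f$.

We first show that $fc^p\le c_f$. Put $\alpha=2/(p-1)$ and $\psi=f^{-1/(p-1)}G=G^{1+\alpha}G_\lambda^{-\alpha}$. Away from $x$,
\begin{equation}
\frac{\Delta\psi}{\psi}=(1+\alpha)\kappa^2-\alpha\lambda^2+\alpha(1+\alpha)\left|\nabla\log(G/G_\lambda)\right|^2\le\kappa^2\,,
\end{equation}
because $|\nabla\log(G/G_\lambda)|\le\lambda-\kappa$ by Lemma~\ref{lem:g}(b), and $(1+\alpha)(\lambda-\kappa)^2=\lambda^2-\kappa^2$. Since $\psi\to+\infty$ at $x$, the maximum principle gives $\int P(y,z)\psi(z)\,dS\le\psi(y)$. H\"older's inequality, applied to $G=(fG)^{1/p}\psi^{1-1/p}$ with the measure $P(y,\cdot)\,dS$, now yields $h^p\le h_f\psi^{p-1}$. This is the required inequality.

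Next, use Eq.~\eqref{eq:varD} at frequency $\lambda$ with the competitor $G_\lambda v$, where $v=c^p$ in $U$ and $v=1$ outside. Its energy density is $G_\lambda^2|\nabla v|^2+\dv(v^2G_\lambda\nabla G_\lambda)$, by Jacobi's identity (the ground-state substitution). The divergence integrates to zero: $v$ is continuous across $\partial U$, and the flux through a small sphere about $x$ is $O(r^{(n-2)(2p-1)})$. Therefore
\begin{equation}
|M^U_\lambda|\le p^2\int_Ufc^{2p-2}G^2|\nabla c|^2\le p^2J\,,\qquad
J:=\int_Uc_f\,c^{p-2}G^2|\nabla c|^2\,.
\end{equation}

To evaluate $J$, integrate the identity
\begin{equation}
\dv\left[G^2(c_f\nabla c^p-c^p\nabla c_f)\right]=p(p-1)\,c_f\,c^{p-2}G^2|\nabla c|^2
\end{equation}
over $U$. The flux near $x$ is $O(r^{(n-2)p})$, so
\begin{equation}
p(p-1)J=\int_{\partial U}\left(pfG^2\partial_\nu c-G^2\partial_\nu c_f\right)dS\,.
\end{equation}
On the boundary, $G^2\partial_\nu c=G\,\partial_\nu(h-G)=GP(x,\cdot)$. Green's formula also gives
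\begin{equation}
\int_{\partial U}G^2\partial_\nu c_f\,dS=\int_{\partial U}(G\,\partial_\nu h_f-h_f\partial_\nu G)\,dS=h_f(x)=\int fG\,d\mu_\kappa\,.
\end{equation}
Hence $pJ=\int fG\,d\mu_\kappa$, which completes the proof. $\square$

Integrate this estimate over $\lambda>\kappa$. By Lemma~\ref{lem:g}(c) and Eq.~\eqref{eq:free},
\begin{equation}
2(n-1)\kappa\int_\kappa^\infty|M^U_\lambda|\,d\lambda
\le\int\frac{(G'_\kappa)^2-\kappa^2G_\kappa^2}{G_\kappa}\,d\mu_\kappa
\le|D^U_\kappa|-\kappa^2|M^U_\kappa|\,.
\end{equation}
Passing to the limit in an exhaustion, we obtain for any open $\Omega$
\begin{equation}
|D_\kappa|\ge\kappa^2|M_\kappa|+2(n-1)\kappa\int_\kappa^\infty|M_\lambda|\,d\lambda\,.
\label{eq:improved}
\end{equation}
Now set $\kappa=\sqrt{s^2+m^2}$ and $\lambda=\sqrt{\sigma^2+m^2}$, and integrate over $s$. For $s\le\sigma$ we have $\kappa/\lambda\ge s/\sigma$, so
\begin{equation}
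\int_0^\infty ds\,\kappa\int_\kappa^\infty|M_\lambda|\,d\lambda
=\int_0^\infty d\sigma\,\sigma|M_\lambda|\int_0^\sigma\frac\kappa\lambda\,ds
\ge\frac12\int_0^\infty\sigma^2|M_\lambda|\,d\sigma\,.
\end{equation}
It follows that $\int|D_\kappa|\,ds\ge\int(ns^2+m^2)|M_\kappa|\,ds$. For a nontrivial wall we conclude that
\begin{equation}
\int_0^\infty|D_\kappa|\,ds>n\int_0^\infty s^2|M_\kappa|\,ds\,.
\label{eq:factor}
\end{equation}
Strictness is immediate from Eq.~\eqref{eq:caplower} if $m>0$. If $m=0$, it holds because the right-hand side of Eq.~\eqref{eq:improved} tends to zero with $\kappa$, by Eq.~\eqref{eq:DM}, while the left-hand side stays away from zero. In view of Eq.~\eqref{eq:N}, the outcome may be stated as follows.

\begin{Thm}\label{thm:null}
Under the hypotheses of Theorem~\ref{thm:D}, $N(x)<0$ for every $x\in\Omega$. In particular, at each point there is a null vector $k$ with $\langle T_{ab}\rangle k^ak^b<0$.
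\end{Thm}

\section{The magnitude: Dirichlet walls}\label{sec:size}

\subsection{Capacity}

Let $m=0$, and define an integral of the kind occurring in Wiener's criterion,
\begin{equation}
\WW(x)=\int_0^\infty\capa K_R\,\frac{dR}{R^{2n}}\,.
\end{equation}
Equation~\eqref{eq:factor} shows that the two terms in $\rho$ never come close to cancelling:
\begin{equation}
\frac{n-1}{2\pi n}\int_0^\infty|D_\kappa|\,d\kappa\le-\rho(x)\le\frac1{2\pi}\int_0^\infty|D_\kappa|\,d\kappa\,.
\end{equation}
Taking $R=1/\kappa$ in Eq.~\eqref{eq:caplower} gives $\int|D_\kappa|\,d\kappa\ge g'(1)^2\,\WW(x)$.

For the opposite bound, let $(\chi_j)_{j\in{\mathbb Z}}$ be a partition of unity on $r>0$, subordinate to the shells $2^{j-1}<r<2^{j+1}$, with $|\nabla\chi_j|\le C2^{-j}$. Here and below $C$ depends only on $n$. We keep only the indices with $2^{j+1}\ge d$. Given $\epsilon>0$, choose $\theta_j\in H^1(\RR^n)$ equal to $1$ near $K_{2^{j+1}}$, with $\int|\nabla\theta_j|^2\le\capa K_{2^{j+1}}+\epsilon$, and set $w_i=\sum_j\chi_j\theta_ju_i$. On the $j$'th shell,
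\begin{equation}
(1+\kappa r)|u_i|+r|\nabla u_i|\le C\,2^{-j(n-1)}e^{-\kappa2^j/4}\,.
\end{equation}
No point lies in more than two shells, and Hardy's inequality gives $\int\theta_j^2/r^2\le C\int|\nabla\theta_j|^2$. Hence
\begin{equation}
\sum_iE(w_i)\le C\sum_j2^{-j(2n-2)}e^{-\kappa2^j/2}\left(\capa K_{2^{j+1}}+\epsilon\right),
\end{equation}
which is finite since $\capa K_R\le CR^{n-2}$. The function $w_i-\tilde u_i$ vanishes near $K$ and so belongs to $H^1_0(\Omega)$. By Eq.~\eqref{eq:varD}, the last expression therefore bounds $|D_\kappa|$. Integrating over $\kappa$ and letting $\epsilon\to0$,
\begin{equation}
\int_0^\infty|D_\kappa|\,d\kappa\le C\sum_j2^{-j(2n-1)}\capa K_{2^{j+1}}\le C\,\WW(x)\,.
\end{equation}
We record the two bounds together.

\begin{Thm}\label{thm:cap}
For each $n\ge3$ there is a constant $C_n$ such that the massless field with Dirichlet conditions on any open $\Omega\subset\RR^n$ obeys
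\begin{equation}
C_n^{-1}\,\WW(x)\le-\rho(x)\le C_n\,\WW(x)\qquad(x\in\Omega)\,.
\end{equation}
\end{Thm}

\subsection{Comparison with convex cavities and balls}

We again allow any $m\ge0$. By Eq.~\eqref{eq:rho}, two sets $\Omega_1\subset\Omega_2$ containing $x$ will have $\rho_{\Omega_1}(x)\le\rho_{\Omega_2}(x)$ provided that, for all $\kappa$,
\begin{equation}
D^{\Omega_2}_\kappa-D^{\Omega_1}_\kappa\ge\kappa^2\left(M^{\Omega_2}_\kappa-M^{\Omega_1}_\kappa\right)\ge0\,.
\label{eq:criterion}
\end{equation}
The second inequality always holds, by Eq.~\eqref{eq:varD}. We verify the first in two situations.

Suppose $\Omega_2$ is convex, with Green function $\Gamma$. By Eq.~\eqref{eq:compare} and exhaustion of $\Omega_1$, it is enough to prove
\begin{equation}
|\nabla_y\Gamma(y,z)|\ge\kappa\,\Gamma(y,z)\qquad(y\ne z)\,.
\label{eq:grad}
\end{equation}
We may assume that $\Omega_2$ is smooth and bounded, because the Green functions of a convex exhaustion converge locally, with their derivatives, away from the pole. Let $\tau=|y-z|$ and $\Psi=\tau(\partial_\tau\Gamma+\kappa\Gamma)$, a multiplier of Morawetz type. Direct calculation gives
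\begin{equation}
\left(\Delta-\kappa^2-2\kappa/\tau\right)\Psi=(n-1)\kappa\,\Gamma/\tau\ge0\,,
\end{equation}
so $\Psi$ has no positive interior maximum. Convexity makes $\Psi\le0$ on $\partial\Omega_2$, and $\Psi\to-\infty$ at $z$. Thus $\Psi\le0$, which proves Eq.~\eqref{eq:grad}.

Suppose instead that $\Omega_2$ is arbitrary and $\Omega_1=B$ is a ball of radius $R$ centred on $x$. In the variational formula for $\ip{k}{G^{\Omega_2}_\kappa k}$, substitute $\psi=v+\phi$, where $v=G^B_\kappa k$ is extended by zero. The term linear in $\phi$ is $-2\int_{\partial B}\phi\,\partial_\nu v$. By Eq.~\eqref{eq:green}, $\partial_\nu v$ equals $P(x,\cdot)$ for $u_0$ and $-\partial_{x_i}P(x,\cdot)$ for $u_i$, where $P$ is the Poisson kernel of $B$. Equation~\eqref{eq:resp} therefore gives
\begin{eqnarray}
M^{\Omega_2}_\kappa-M^B_\kappa&=&\sup_\phi\Big[2\int_{\partial B}P\phi\,dS-E(\phi)\Big]\,,\nonumber\\
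D^{\Omega_2}_\kappa-D^B_\kappa&=&\sum_i\sup_{\phi_i}\Big[2\int_{\partial B}(\partial_{x_i}P)\phi_i\,dS-E(\phi_i)\Big]\,,
\end{eqnarray}
with suprema over $H^1_0(\Omega_2)$. Let $I(t)$ be the average of $e^{t\omega_1}$ over unit vectors $\omega\in\RR^n$. Applying the Poisson formula to the solutions $I(\kappa r)$ and $\partial_iI(\kappa r)$, and using rotational symmetry, we find
\begin{equation}
P(x,\cdot)=\frac1{|\partial B|\,I(\kappa R)}\,,\qquad
\nabla_xP(x,\cdot)=\frac{\kappa\,\hat r}{|\partial B|\,I'(\kappa R)}\,.
\label{eq:ballP}
\end{equation}
This suggests the multiplier $\beta=I'/I$. Its derivative is the variance of $\omega_1$ under the weight $e^{t\omega_1}$, so $0\le\beta'\le1$ and $0\le\beta\le t$. The equation $I''+(n-1)I'/t=I$ then gives $Z=\beta'+(n-1)\beta/t\ge|\beta'|+W$, so Lemma~\ref{lem:mult} applies. The choice $\phi_i=\kappa b_i\phi$ has $\sum_i(\partial_{x_i}P)\phi_i=\kappa^2P\phi$ on $\partial B$ and $\sum_iE(\phi_i)\le\kappa^2E(\phi)$. This proves Eq.~\eqref{eq:criterion}, and we have the following comparison principle.

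\begin{Thm}\label{thm:comp}
Let $n\ge3$ and $m\ge0$, and impose Dirichlet conditions on open sets $\Omega_1\subset\Omega_2$ containing $x$. Then $\rho_{\Omega_1}(x)\le\rho_{\Omega_2}(x)$ if either (a) $\Omega_2$ is convex, or (b) $\Omega_1$ is a ball centred on $x$.
\end{Thm}

\section{Calculations in specific geometries}\label{sec:examples}

Unless otherwise stated, $n=3$ and $m=0$ in this section, so that $G_\kappa=e^{-\kappa r}/(4\pi r)$.

\subsection{Half-space and ball}

For a plane wall the method of images gives $M_\kappa=\mp G_\kappa(2d)$ and $D_\kappa=\mp[G''_\kappa(2d)-G'_\kappa(2d)/d]$, with the upper sign for Dirichlet conditions. Equation~\eqref{eq:rho} returns the familiar values $\rho=\mp1/(16\pi^2d^4)$.

At the centre of a Dirichlet ball of radius $d$, Eqs.~\eqref{eq:H} and~\eqref{eq:ballP} give $|M_\kappa|=G_\kappa(d)/I(\kappa d)$ and $|D_\kappa|=\kappa|G'_\kappa(d)|/I'(\kappa d)$, where $I(t)=\sinh t/t$. Hence $\rho=-c_B/d^4$, with
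\begin{equation}
c_B=\frac1{8\pi^2}\int_0^\infty t^3e^{-t}\left[\frac{1+t}{t\cosh t-\sinh t}-\frac1{\sinh t}\right]dt\,,
\end{equation}
which is numerically about $0.049$. Every $\Omega$ contains the ball of radius $d$ about $x$, and a convex $\Omega$ lies in a half-space whose boundary is at distance $d$ from $x$. Theorem~\ref{thm:comp} thus proves Eq.~\eqref{eq:sandwich}, and these two geometries attain the bounds. For comparison, the estimate of~\cite{FP} at the centre of a flat ball of radius $d$ is about $-0.198/d^4$; it covers a different class of states, namely all stationary Hadamard states on globally hyperbolic spacetimes containing such a region.

\subsection{Solid obstacles}

Far from a Dirichlet sphere of radius $a$, Schwartz-Perlov and Olum~\cite{SO2} find $\langle\dot\Phi^2\rangle\sim a/(16\pi^2d^5)$ and $\langle|\nabla\Phi|^2\rangle\sim-5a/(16\pi^2d^5)$. Then $\rho\sim-a/(8\pi^2d^5)$ and $N\sim-a/(24\pi^2d^5)$, in agreement with Theorems~\ref{thm:D} and~\ref{thm:null}. The sphere has capacity $4\pi a$, so $\WW\sim4\pi a/(5d^5)$, and Theorem~\ref{thm:cap} captures the dependence on both $a$ and $d$. Tangential null directions have positive null energy in this example, so Theorem~\ref{thm:null} cannot be extended to every direction.

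For any Neumann wall, the first term in Eq.~\eqref{eq:neumann} provides an explicit bound. With $t=\kappa r$, its integrand is $(4t^3+10t^2+12t+6)e^{-2t}/(16\pi^2r^6)$, and integration over $\kappa$ gives
\begin{equation}
\rho(x)\ge\frac5{16\pi^3}\int_K\frac{d^3y}{|y-x|^7}\,.
\end{equation}
When $K$ is a half-space, this is exactly half of the true value.

\subsection{Temperature, coupling and dimension}

Let $n\ge3$ and $m>0$. In the equilibrium state at temperature $T$, the operators $L^{\pm1/2}$ acquire a factor $\coth(L^{1/2}/2T)$. Its partial fraction expansion replaces $\pi^{-1}\int_0^\infty ds$ in Eq.~\eqref{eq:rho} by $T\sum_{s\in2\pi T{\mathbb Z}}$, if we subtract the thermal state of Minkowski space. Since the integrand has a definite sign at each frequency, a Dirichlet wall lowers the thermal energy density everywhere and a Neumann wall raises it.

Returning to $n=3$ and $m=0$, curvature coupling $\xi$ adds $-\xi\Delta\langle\Phi^2\rangle$ to $\rho$. Now $\Delta_xM_\kappa=2D_\kappa+2\kappa^2M_\kappa$, so a Dirichlet wall has
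\begin{equation}
\rho_\xi(x)=-\frac1{2\pi}\int_0^\infty\left[(1-4\xi)|D_\kappa|-(1+4\xi)\kappa^2|M_\kappa|\right]d\kappa\,.
\end{equation}
By Eq.~\eqref{eq:factor}, this is negative for every nontrivial wall whenever $\xi\le1/8$. No such rule holds at the conformal value $\xi=1/6$: the energy density is then $-\pi^2/(1440l^4)$ between plates of separation $l$, but it is positive far from a sphere~\cite{SO2}.

Some restriction on the dimension is also needed in Theorem~\ref{thm:N}. For $n=1$, a Neumann interval of length $l$ has the negative energy density $-\pi/(24l^2)$.

\section{Summary}

We have shown that, in four or more spacetime dimensions, the vacuum energy density of a minimally coupled scalar field is negative throughout any region bounded by Dirichlet walls, and positive throughout any region bounded by Neumann walls (Sec.~\ref{sec:sign}). In the Dirichlet case the null energy condition also fails at each point, and the magnitude of the massless energy density can be read off from the capacity of the wall (Sec.~\ref{sec:size}). The proofs compare the responses of the wall to monopole and dipole sources, without calculating either.

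Our argument does not decide the Neumann problem for $n=2$, where the multiplier of Sec.~\ref{sec:neu} violates Eq.~\eqref{eq:adm} near the origin. It also leaves open the largest coupling for which the Dirichlet sign rule survives in four dimensions, which must lie between $1/8$ and $1/6$.

\appendix

\section{Coincidence limits for general walls}\label{app:reg}

Let $\chi$ be as in Sec.~\ref{sec:setup}, supported in a ball $B_0\subset\Omega$. Let $y,y'$ range over a smaller closed ball about $x$, near which $\chi=1$. Write $G_y=G_\kappa(|\cdot-y|)$ and $k_y=-2\nabla\chi\cdot\nabla G_y-G_y\Delta\chi$. Then $(-\Delta+\kappa^2)(\chi G_y)=\delta_y+k_y$, so for either boundary condition
\begin{equation}
G^\Omega_\kappa(\cdot,y)=\chi G_y-G^\Omega_\kappa k_y\,.
\label{eq:green}
\end{equation}
Thus $S_\kappa(y,y')=-\ip{G^\Omega_\kappa(\cdot,y)}{k_{y'}}$, and a second use of Eq.~\eqref{eq:green} gives
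\begin{equation}
S_\kappa(y,y')=\ip{k_y}{G^\Omega_\kappa k_{y'}}-\ip{\chi G_y}{k_{y'}}\,.
\label{eq:parametrix}
\end{equation}
In particular $S_\kappa$ is smooth. We claim that, for some $c>0$,
\begin{equation}
\kappa^2|S_\kappa|+|\partial_{y_i}\partial_{y'_j}S_\kappa|=O(e^{-c\kappa})
\label{eq:bound}
\end{equation}
uniformly in $y$, $y'$ and $\kappa>0$.

Since $n\ge3$, each derivative of $G_y$ is $O(e^{-c\kappa})$ on $\supp\nabla\chi$. Together with $\|G^\Omega_\kappa\|\le\kappa^{-2}$, this proves the claim, except for the differentiated term when $\kappa\le1$. For that term, note that $\int k_y=\kappa^2\int\chi G_y-1$, so $\int\partial_{y_i}k_y=\kappa^2\int G_y\partial_i\chi=O(\kappa^2)$. The Poincar\'e inequality on $B_0$ gives
\begin{equation}
|\ip{\partial_{y_i}k_y}{\phi}|\le C\|\nabla\phi\|+C\kappa^2\|\phi\|\le C'E_\Omega(\phi)^{1/2}\,.
\end{equation}
Hence $\ip{\partial_{y_i}k_y}{G^\Omega_\kappa\partial_{y_i}k_y}\le C'^2$, and the Cauchy--Schwarz inequality completes the proof of Eq.~\eqref{eq:bound}.

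By dominated convergence, the subtracted two-point functions of $\dot\Phi$, $\partial_i\Phi$ and $m\Phi$ have continuous kernels near $(x,x)$. Their coincidence limits may be taken under the frequency integral, which gives Eqs.~\eqref{eq:rho} and~\eqref{eq:N}.

\section{A lemma concerning the free Green function}

The function $g$ is a positive multiple of $t^{1-n/2}K_{n/2-1}(t)$, where $K_{n/2-1}$ is the modified Bessel function. It solves $g''+(n-1)g'/t=g$ and has the representation~\cite[Eq.~10.32.8]{DLMF}
\begin{equation}
g(t)={\rm const}\times\int_1^\infty e^{-tv}(v^2-1)^a\,dv\,,\qquad a=\frac{n-3}2\ge0\,.
\label{eq:laplace}
\end{equation}

\begin{Lem}\label{lem:g}
Let $\gamma=-g'/g$. Then:\\
(a) $0<g<-g'<g''$, and $\gamma$ is decreasing.\\
(b) $|(t\gamma)'|\le1$, and consequently $|G'_\lambda/G_\lambda-G'_\kappa/G_\kappa|\le|\lambda-\kappa|$.\\
(c) $(G'_\kappa)^2-\kappa^2G_\kappa^2=2(n-1)\int_\kappa^\infty\lambda\,G_\lambda^2\,d\lambda$.
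\end{Lem}
{\em Proof:} Equation~\eqref{eq:laplace} exhibits $g$ as the Laplace transform of a positive density on $(1,\infty)$. This gives the inequalities in~(a), and shows that $\log g$ is convex.

For~(b), substitute $v=1+\sigma/t$. Then $t\gamma=t+{\sf E}\sigma$, where ${\sf E}$ denotes the mean with respect to the weight $w(\sigma)=e^{-\sigma}\sigma^a(2t+\sigma)^a$ on $(0,\infty)$. If $a=0$ then $t\gamma=t+1$. Otherwise put $q=a/(2t+\sigma)$, so that $(t\gamma)'=1+2\,{\rm Cov}(\sigma,q)$. The covariance is nonpositive because $q$ decreases with $\sigma$. The identities $\int w'\,d\sigma=\int(\sigma w)'\,d\sigma=0$ give ${\sf E}q=1-a\,{\sf E}(1/\sigma)$ and ${\sf E}(\sigma q)={\sf E}\sigma-a-1$. Therefore
\begin{equation}
{\rm Cov}(\sigma,q)=a\left[{\sf E}\sigma\,{\sf E}(1/\sigma)-1\right]-1\ge-1
\end{equation}
by the Cauchy--Schwarz inequality, and $|(t\gamma)'|\le1$. The stated consequence follows from $-rG'_\kappa/G_\kappa=\kappa r\,\gamma(\kappa r)$.

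For~(c), the equation for $g$ gives $[t^{2n-2}(g'^2-g^2)]'=-2(n-1)t^{2n-3}g^2$. Integrate from $\kappa r$ to infinity and divide by $r^{2n-2}$. $\square$

\end{document}
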